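\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Fuglede's conjecture in infinite measure]{Fuglede's conjecture in infinite measure holds for convex sets and fails in dimension 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Fuglede's conjecture for open sets of possibly infinite measure, with Pedersen's definition of a spectral set. We prove that an open convex set is spectral if and only if it tiles, and that this happens exactly for the cylinders over bounded convex tiles. This solves Segal's problem on commuting self-adjoint extensions of the partial derivatives for all convex domains, the bounded case being due to Lev and Matolcsi. Without convexity the conjecture fails on the line: we construct an infinite union of unit intervals which tiles $\R$ by translations and is not spectral.
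\end{abstract}

\maketitle

\section{Introduction}

Let $\W\subset\R^d$ be a non-empty open set, whose Lebesgue measure $|\W|$ may be infinite. We regard the elements of $L^2(\W)$ as functions on $\R^d$ which vanish outside $\W$. Following Pedersen \cite{ped}, we call $\W$ {\it spectral} if there is a positive Radon measure $\mu$ on $\R^d$ such that the Fourier transform
$$f\mapsto \hat f,\qquad \hat f(\xi)=\int f(x)e^{-2\pi i\ip{x}{\xi}}\,dx,\qquad f\in L^1(\W)\cap L^2(\W),$$
extends to a unitary operator from $L^2(\W)$ onto $L^2(\mu)$. When $|\W|<\infty$, this says that $L^2(\W)$ has an orthogonal basis of exponentials. We call $\W$ a {\it tile} if there is a finite or countable set $T\subset\R^d$ such that almost every point of $\R^d$ lies in exactly one of the sets $\W+t$, $t\in T$.

Spectral sets arose from a problem posed by Segal in 1958: for which $\W$ do the operators $-i\partial/\partial x_1,\dots,-i\partial/\partial x_d$, defined on $C_c^\infty(\W)$, have self-adjoint extensions in $L^2(\W)$ with commuting spectral measures? Pedersen \cite{ped} proved that a connected open set has this property if and only if it is spectral. Fuglede \cite{fug} had proved this for finite measure under a regularity assumption, and he proposed tiling as the geometric answer. Without the restriction on the measure, his conjecture reads as follows.

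\begin{conjecture}\label{conj}
A non-empty open set $\W\subset\R^d$ is spectral if and only if it is a tile.
\end{conjecture}

Much is known when $|\W|<\infty$. The first counterexample is due to Tao \cite{tao}, and Zhang \cite{zhang} has recently disproved both implications in the plane. We know of no published counterexample on the line. In the positive direction, Lev and Matolcsi \cite{lm} proved the conjecture for bounded convex sets in every dimension.

For infinite measure the known results are mainly constructions of spectral sets. Chakraborty and Dutkay \cite{cd1} showed that an open set tiles $\R$ by $\{0,1,\dots,p-1\}$ if and only if it is spectral with respect to a certain explicit periodic measure. Examples in higher dimensions appear in \cite{cd2}, and an account of Pedersen's theory can be found in \cite{cdj}.

In this note we decide Conjecture \ref{conj} for all convex sets, and we show that it is false in dimension 1. Theorem \ref{convex} states that the convex spectral sets, like the convex tiles, are exactly the cylinders over bounded convex tiles. Theorem \ref{line} gives a tile of $\R$ which is not spectral. These two theorems are the new results of the paper. The first reduces the unbounded case to a theorem on weak tilings from \cite{klm}, which builds on \cite{lm}. The proof of the second is elementary and self-contained. It uses infinite measure in an essential way, and it does not bear on subsets of the line of finite measure.

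\section{Properties shared by tiles and spectral sets}

Let $\W$ be spectral, and let $F:L^2(\W)\to L^2(\mu)$ be the unitary operator in the definition. For $x\in\R^d$ put
$$U(x)=F^{-1}M_xF,$$
where $M_x$ is multiplication by $e^{-2\pi i\ip{x}{\xi}}$. The operators $U(x)$ are unitary and satisfy $U(x+y)=U(x)U(y)$. Moreover,
\begin{equation}\label{local}
U(x)g=g(\cdot-x)\quad\text{whenever both $g$ and $g(\cdot-x)$ belong to $L^2(\W)$.}
\end{equation}
Indeed, for $g$ of bounded support the two sides have the same image under $F$, and the general case follows by truncation. This {\it group of local translations} goes back to \cite{fug} and \cite{ped}. It is the only consequence of spectrality that we shall use.

Our first proposition replaces the weak tiling condition of \cite{lm}, which was established for bounded sets. The function $h$ in the proof is the analogue of the extension of $f$ to $\R^d$ by its Fourier series, as used in \cite{gl}.

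\begin{proposition}\label{mass}
Assume that the open set $\W\subset\R^d$ is a tile or is spectral, and let $f\in L^2(\W)$, $\|f\|=1$. Then there is a measurable function $m\ge0$ on $\R^d$ such that $m=|f|^2$ almost everywhere on $\W$, and
\begin{equation}\label{one}
\int_{\W+x}m=1\qquad\text{for every }x\in\R^d.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\W$ tiles with the translation set $T$. We may assume that $0\in T$. Put $m(y)=\sum_{t\in T}|f(y+t)|^2$. For $t\ne0$ the set $\W\cap(\W+t)$ is null, so $m=|f|^2$ almost everywhere on $\W$. Also,
$$\int_{\W+x}m=\int|f(z)|^2\sum_{t\in T}\one_{\W+t}(z-x)\,dz=1.$$

Now suppose that $\W$ is spectral. For each $x$ define $h_x\in L^2(\W+x)$ by $h_x(z)=(U(-x)f)(z-x)$. We claim that $h_x=h_y$ almost everywhere on the intersection $G=(\W+x)\cap(\W+y)$. Let $g\in L^2(G)$. Both $g(\cdot+x)$ and $g(\cdot+y)$ belong to $L^2(\W)$, so \eqref{local} gives $g(\cdot+y)=U(x-y)\,g(\cdot+x)$. Hence
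$$\ip{h_y}{g}=\ip{f}{U(y)\,g(\cdot+y)}=\ip{f}{U(x)\,g(\cdot+x)}=\ip{h_x}{g},$$
which proves the claim.

Countably many of the open sets $\W+x$ cover $\R^d$. Therefore there is a measurable function $h$ on $\R^d$ such that, for every $x$, we have $h=h_x$ almost everywhere on $\W+x$. Put $m=|h|^2$. Then $m=|f|^2$ on $\W$, and the integral in \eqref{one} equals $\|U(-x)f\|^2=1$.
\end{proof}

We give two consequences. The first says that such a set cannot be moved strictly into itself.

\begin{proposition}\label{shift}
Assume that the open set $\W\subset\R^d$ is a tile or is spectral. If $\W+r\subset\W$ for some $r\in\R^d$, then $\W\setminus(\W+r)$ has measure zero.
\end{proposition}

\begin{proof}
Otherwise we can apply Proposition \ref{mass} to a function $f$ which vanishes outside $\W\setminus(\W+r)$. On $\W+r\subset\W$ we then have $m=|f|^2=0$ almost everywhere, which contradicts \eqref{one}.
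\end{proof}

The second consequence is not needed for the main theorems, but it rules out many non-convex domains. The {\it upper uniform density} of $\W$ is the upper limit of $|\W\cap Q|/|Q|$ over axis-parallel cubes $Q$ whose side length tends to infinity.

\begin{proposition}\label{dens}
Assume that the open set $\W\subset\R^d$ is a tile or is spectral, and that its complement has positive measure. Then the upper uniform density of $\W$ is at most $1/2$.
\end{proposition}

\begin{proof}
The function $\one_\W$ is not almost everywhere constant, so there is an $x_0$ for which $\W\setminus(\W+x_0)$ has positive measure. Apply Proposition \ref{mass} to a function $f$ which vanishes outside this set. Then $m$ has integral 1 on each of the disjoint sets $\W\setminus(\W+x_0)$ and $\W+x_0$. Thus $\int m\ge2$.

Let $\delta$ be the upper uniform density, and let $Q_j$ be cubes with side lengths tending to infinity and $|\W\cap Q_j|/|Q_j|\to\delta$. For each fixed $y$ we also have $|\W\cap(Q_j+y)|/|Q_j|\to\delta$. Averaging \eqref{one} over $x\in-Q_j$ gives
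$$1=\int m(y)\,\frac{|\W\cap(Q_j+y)|}{|Q_j|}\,dy.$$
By Fatou's lemma, $1\ge2\delta$.
\end{proof}

The bound is attained by $2\Z+(0,1)$, which is a tile and is spectral by \cite{cd1}. In particular, a spectral set which contains arbitrarily large balls must have a complement of measure zero. For example, the exterior of a compact set of positive measure is never spectral.

\section{Convex domains}

A {\it convex body} is a compact convex set with non-empty interior. We shall use the following three known results.

\smallskip
\noindent (A) (Kolountzakis, Lev and Matolcsi \cite[Theorem 1.4]{klm}.) Let $K\subset\R^n$ be a convex body. Assume that there is a positive, locally finite Borel measure $\nu$ with $\one_K*\nu=\one_{\R^n\setminus K}$ almost everywhere. Then $K$ is a polytope which tiles $\R^n$ by translations.

\smallskip
\noindent (B) (Venkov \cite{ven}, McMullen \cite{mcm}.) A convex body which tiles by translations also tiles along a lattice.

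\smallskip
\noindent (C) (Fuglede \cite{fug}.) If $K$ tiles along a lattice $L$, then the exponentials with frequencies in the dual lattice $L^*$ form an orthogonal basis of $L^2(K)$.

\smallskip

\begin{theorem}\label{convex}
For a non-empty open convex set $\W\subset\R^d$ the following are equivalent.
\begin{enumerate}
\item[(i)] The operators $-i\partial/\partial x_j$ on $C_c^\infty(\W)$, $1\le j\le d$, have commuting self-adjoint extensions in $L^2(\W)$.
\item[(ii)] $\W$ is spectral.
\item[(iii)] $\W$ is a tile.
\item[(iv)] Either $\W=\R^d$, or an invertible linear map takes $\W$ to $\R^k\times K$, where $0\le k<d$ and $K$ is the interior of a bounded convex polytope which tiles $\R^{d-k}$ by translations.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\W$ is connected, (i) and (ii) are equivalent by Pedersen's theorem \cite{ped}. Properties (ii) and (iii) are preserved by invertible affine maps, and they hold for $\R^d$.

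Let $\W=\R^k\times K$ be as in (iv). By (B) the set $K$ tiles along a lattice $L$, so $\W$ tiles with $\{0\}\times L$. By (C) and Plancherel's theorem, $\W$ is spectral with $\mu$ equal to the product of Lebesgue measure on $\R^k$ and $|K|^{-1}\sum_{\lambda\in L^*}\delta_\lambda$. Thus (iv) implies both (ii) and (iii).

For the converse, assume that (ii) or (iii) holds. Consider the recession cone
$$C=\{r\in\R^d:\ \W+r\subset\W\}.$$
It is a convex cone, and it equals $\{0\}$ exactly when $\W$ is bounded (see \cite[Section 8]{roc}). If $r\in C$, then by Proposition \ref{shift} the open convex sets $\W+r$ and $\W$ differ by a null set, so they are equal. Hence $-r\in C$, and $C$ is a linear subspace.

If $C=\R^d$, then $\W=\R^d$. Otherwise, after a linear change of variables, $C=\R^k\times\{0\}$ and $\W=\R^k\times K$ with $K\subset\R^{d-k}$ open and convex. The recession cone of $K$ is trivial, so $K$ is bounded. After a translation we may assume that $0\in K$. It remains to check the hypothesis of (A) for the closure of $K$, which differs from $K$ by a null set.

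Fix $\varphi\in L^2(\R^k)$ of norm 1 (for $k=0$ this factor is omitted). For large $j$ choose $\psi_j\in L^2(K)$ of norm 1, supported in the ball of radius $1/j$ around the origin. Let $m_j$ be the function given by Proposition \ref{mass} for $f=\varphi\otimes\psi_j$, and define a positive measure $\nu_j$ on $\R^{d-k}$ by
$$\nu_j(E)=\int_{\R^k\times(-E)}m_j .$$
On the open set $-K$ the measure $\nu_j$ has density $|\psi_j(-y)|^2$. By \eqref{one},
$$(\one_K*\nu_j)(y)=\nu_j(y-K)=\int_{\R^k\times(K-y)}m_j=1\qquad\text{for every }y.$$
A compact set is covered by finitely many sets $y-K$, so the measures $\nu_j$ are uniformly bounded on it. We pass to a subsequence which converges vaguely to a positive, locally finite measure $\sigma$. Then $\sigma=\delta_0$ on $-K$.

Let $\theta$ be continuous with compact support. As $K$ is bounded, $\one_{-K}*\theta$ is also continuous with compact support. Therefore
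$$\int(\one_K*\sigma)\,\theta=\int(\one_{-K}*\theta)\,d\sigma=\lim_j\int(\one_{-K}*\theta)\,d\nu_j=\int\theta .$$
So $\one_K*\sigma=1$ almost everywhere. The measure $\nu=\sigma-\delta_0$ is positive and satisfies $\one_K*\nu=1-\one_K$ almost everywhere. Now (A) gives (iv).
\end{proof}

The convex polygons which tile the plane by translations are the parallelograms and the centrally symmetric hexagons. This gives explicit lists in low dimensions.

\begin{corollary}
The unbounded convex spectral domains in $\R^2$ are the plane and the strips. In $\R^3$ they are the whole space, the slabs between two parallel planes, and the doubly infinite prisms over a parallelogram or a centrally symmetric hexagon.
\end{corollary}

\section{Counterexample in dimension 1}

We now turn to non-convex sets. The idea is to make the difference set of a tile so large that the matrix coefficients of its local translations are confined to a very thin set of integers. They are then square summable, and this is incompatible with long gaps in the tile.

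The tile is obtained by a greedy procedure of the kind used by Swenson \cite{swe}.

\begin{proposition}\label{greedy}
There are sets $A\subset\Z$ and $T=\{t_0,t_1,\dots\}\subset2\Z$, with $0\in A$, $t_0=0<t_1$ and $t_{k+1}\ge10\,t_k$ for all $k$, such that
$$A+T=\Z,\qquad (A-A)\cap(T-T)=\{0\},\qquad (A-A)\cup(T-T)=\Z .$$
\end{proposition}

\begin{proof}
We start from $A=T=\{0\}$ and perform the following two steps alternately. At every stage $A$ and $T$ are finite and $(A-A)\cap(T-T)=\{0\}$.

In the first step we take an integer $n\notin A+T$ of least absolute value. We choose a large even integer $t$, at least ten times every element of $T$, and we add $t$ to $T$ and $n-t$ to $A$. The new positive differences in $T$ are $t-t'$, and those in $A$ are $t-n+a'$, where $t'$ and $a'$ run over the old elements. For large $t$ they exceed all the old differences. An equality $t-t'=t-n+a'$ would give $n=a'+t'$, which is excluded. So the difference sets still meet only in $0$.

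In the second step we take the least positive integer $q\notin(A-A)\cup(T-T)$, and we add $b$ and $b+q$ to $A$, where $b$ is large. The new positive differences in $A$ are $q$ and numbers which exceed every element of $T-T$. Again the difference sets meet only in $0$.

The unions over all stages have the required properties.
\end{proof}

The next estimate is in the spirit of the $\Lambda(p)$ property of sums and differences of lacunary sequences (see \cite{bon}). We give a direct proof.

\begin{proposition}\label{square}
Let $T$ be as in Proposition \ref{greedy}. Let $V$ be a unitary operator on a Hilbert space, let $f$ be a unit vector, and put $c_n=\ip{V^nf}{f}$. If $c_n=0$ for all $n\notin T-T$, then $\sum_{n\in\Z}|c_n|^2<7$.
\end{proposition}

\begin{proof}
Suppose that $\sum_k\varepsilon_kt_k=0$, where the $\varepsilon_k$ are integers with $\sum\varepsilon_k=0$ and $\sum|\varepsilon_k|\le6$. Then all $\varepsilon_k$ vanish. Indeed, if $p$ is the largest index with $\varepsilon_p\ne0$, then $p\ge1$ and $t_p\le5t_{p-1}$, which is false. It follows that
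\begin{equation}\label{four}
t_i-t_j-t_k+t_l\notin T-T\qquad\text{if } i\ne j,\ k\ne l,\ i\ne k,\ j\ne l,
\end{equation}
because in this case the sets $\{i,l\}$ and $\{j,k\}$ are disjoint, and a relation with one further difference cannot cancel all four terms.

Fix $N$, and let all indices run from $0$ to $N$. Put $c_{ij}=c_{t_i-t_j}$ for $i\ne j$ and $c_{ii}=0$, and let
$$S=\sum_{i,j}|c_{ij}|^2,\qquad g=\sum_{i,j}\overline{c_{ij}}\,V^{t_i-t_j}f .$$
Then $\ip{g}{f}=S$, while
$$\|g\|^2=\sum_{i\ne j,\ k\ne l}\overline{c_{ij}}\,c_{kl}\,c_{t_i-t_j-t_k+t_l}.$$
By \eqref{four} only the terms with $i=k$ or $j=l$ can be non-zero. Those with $i=k$ and $j=l$ add up to $S$. Let $M$ be the real symmetric matrix $(|c_{ij}|)$. The terms with $i=k$ and $j\ne l$ have total absolute value at most
$$\sum_{i,j,l}|c_{ij}|\,|c_{il}|\,|c_{lj}|=\operatorname{tr}M^3\le(\operatorname{tr}M^2)^{3/2}=S^{3/2}.$$
The same bound holds for the terms with $j=l$ and $i\ne k$. Hence
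$$S^2\le\|g\|^2\le S+2S^{3/2},$$
and so $S\le(1+\sqrt2)^2<6$. We let $N\to\infty$ and add the term $|c_0|^2=1$.
\end{proof}

\begin{theorem}\label{line}
There is an infinite set $A\subset\Z$ such that the open set $\W=A+(0,1)$ tiles $\R$ by translations but is not spectral.
\end{theorem}

\begin{proof}
Take $A$ and $T$ from Proposition \ref{greedy}. Every integer has exactly one representation as $a+t$ with $a\in A$ and $t\in T$, so $\W$ tiles $\R$ with the translation set $T$. Note also that $A-A$ contains all odd integers, since $T-T\subset2\Z$.

Assume that $\W$ is spectral, and let $U$ be its group of local translations. Write $I=(0,1)\subset\W$, and let $P$ be the orthogonal projection of $L^2(\W)$ onto $L^2(I)$. For $n\in\Z$ let $\Phi(n)$ be the restriction of $PU(n)$ to $L^2(I)$.

By \eqref{local}, for each $a\in A$ the operator $U(a)$ maps $L^2(I)$ onto $L^2(a+I)$. If $a\ne a'$ are in $A$ and $f,g\in L^2(I)$, then
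$$\ip{U(a-a')f}{g}=\ip{U(a)f}{U(a')g}=0 .$$
Thus $\Phi(n)=0$ for every non-zero $n\in A-A$. This includes every odd $n$, and every $n\notin T-T$.

We claim that each $\Phi(n)$ is a scalar multiple of the identity. Only even $n$ need to be considered, and for them $\Phi(n-1)=\Phi(n+1)=0$. Let $0<s<1$, $f\in L^2(0,s)$ and $g\in L^2(s,1)$. By \eqref{local} the functions $f'=U(1-s)f$ and $g'=U(-s)g$ lie in $L^2(I)$. Hence
$$\ip{U(n)f}{g}=\ip{U(n-1)f'}{g'}=0,\qquad \ip{U(n)g}{f}=\ip{U(n+1)g'}{f'}=0 .$$
So $\Phi(n)$ commutes with multiplication by $\one_{(0,s)}$ for every $s$, and it is therefore multiplication by a bounded function $w$. If the intervals $J$ and $J+x$ are contained in $I$, then \eqref{local} gives
$$\int_{J+x}w=\ip{U(n)U(x)\one_J}{U(x)\one_J}=\ip{U(n)\one_J}{\one_J}=\int_Jw .$$
Thus $w$ is almost everywhere equal to a constant $c_n$, as claimed. For odd $n$ we put $c_n=0$.

Fix a unit vector $f\in L^2(I)$. Then $c_n=\ip{U(1)^nf}{f}$, and $c_n=0$ outside $T-T$. By Proposition \ref{square},
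\begin{equation}\label{finite}
\sum_{n\in\Z}|c_n|^2<\infty .
\end{equation}
On the other hand, $L^2(\W)$ is the orthogonal sum of the spaces $L^2(a+I)$, $a\in A$, and the projection onto $L^2(a+I)$ is $U(a)PU(-a)$. Consequently, for every $n\in\Z$,
\begin{equation}\label{parseval}
1=\|U(n)f\|^2=\sum_{a\in A}\|\Phi(n-a)f\|^2=\sum_{a\in A}|c_{n-a}|^2 .
\end{equation}

Finally, $A$ has arbitrarily long gaps. For if every block of $R$ consecutive integers met $A$, then each of the infinitely many disjoint sets $A+t$, $t\in T$, would meet $\{1,\dots,R\}$. So for every $R$ there is an integer $n$ whose distance from $A$ exceeds $R$. For this $n$, \eqref{parseval} gives $\sum_{|k|>R}|c_k|^2\ge1$. As $R$ is arbitrary, this contradicts \eqref{finite}.
\end{proof}

\end{document}
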